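\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{Thm}{Theorem}
\newtheorem*{FT}{Focussing Theorem}
\newtheorem*{DT}{Degenerate Focussing Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
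\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Focussing at all angles]{Focussing at all angles for geodesics passing a thin cuspidal neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grieser and Lye showed that on a thin neck which degenerates to a cusp of order $k$, geodesics crossing the waist almost vertically are generically focussed onto finitely many geodesics of the limit space. We prove that all but a vanishing proportion of the geodesics leaving the neck are focussed, including those that wind around it. This holds in the whole range $k\le\kappa\le 2k-2$ of the order $\kappa$ to which the metric differs from a warped product; only $\kappa=2k-2$ was known. We also find the exact order of the width of the resulting beams. These results assume that a certain potential is a Morse function, and we show that isolated critical points do not suffice. For $\kappa=2k-2$ we prove a substitute, valid for every potential on a surface and for Morse--Bott and analytic potentials in all dimensions.
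\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GL25} Grieser and Lye study geodesics on manifolds whose neck shrinks to a cuspidal singularity as a parameter $\eps$ tends to zero. Their guiding example is
\begin{equation}\label{eq:example}
M_\eps=\{u^2+v^2/\beta^2=z^{2k}+\eps^{2k}\}\subset\R^3,\qquad k\ge2,\quad 0<\beta<1 .
\end{equation}
They sort the geodesics by the \textbf{angle of impact} $\varphi$ that they make with the waist $z=0$.
\begin{itemize}
\item If $\varphi\in(0,\frac\pi2)$ is fixed, the number of turns around the neck is of order $\eps^{1-k}$.
\item If $\cos\varphi=O(\eps^{k-1})$, a generic geodesic is focussed: at a fixed height it arrives near one of the two points of the cross section that are closest to the axis.
\end{itemize}
The second class contains a vanishing proportion of all geodesics through the waist. We show that the winding geodesics are focussed too. For \eqref{eq:example}, most of the geodesics leaving the waist end up in two beams of width
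\begin{equation}\label{eq:ellipsewidth}
\eps^{k\rho/(2k-1)},\qquad \rho=\tfrac12\Bigl(2k-1-\sqrt{1+4k(k-1)\beta^2}\Bigr),
\end{equation}
and this exponent is exact.

\subsection{Main results}
\subsubsection{Setup}
We use the class of metrics introduced in \cite{GL25}. Let $Y$ be a closed manifold of dimension $d\ge1$ and $I\ni0$ an open interval. On $I_z\times Y$ consider
\begin{equation}\label{eq:metric}
g_\eps=(1-w^\kappa S)\,dz^2+2w^{2k}\,dz\cdot b+w^{2k}h,\qquad 2\le k\le\kappa\le2k-2,
\end{equation}
with integers $k,\kappa$. The function $w(\eps,z)$ is homogeneous of degree one, is smooth and positive away from the origin, and satisfies $w(\eps,0)=\eps$ and $w(0,z)=|z|$. The function $S$, the one-form $b$ and the Riemannian metric $h$ on $Y$ depend on $(\eps,z)$ and are \textbf{smooth on the blow-up}. In $z\geq0$ this means that they are smooth in $(\eps,z/\eps,y)$ where $z/\eps$ is bounded and in $(z,E,y)$ where $E=\eps/z$ is bounded, up to the boundary, with $h$ positive definite there. We write $S^+,h^+$ for the values at $z=E=0$ and call $S^+$ the \textbf{potential}. A metric with $\kappa>2k-2$ can be written with $\kappa=2k-2$ and $S^+=0$.

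Geodesics have unit speed and are lifted to the cotangent bundle. We denote their $Y$-momentum by $\eta$, so $\cos\varphi=\eps^{-k}|\eta|_h$ at the waist. Fix a small height $z_1>0$. For $\eps^{\kappa/2}\le\delta\le1$ let $\cG_\eps(\delta)$ be the set of geodesics which start at the waist with $\varphi>0$ and $\cos\varphi\le\delta$, and which reach $z_1$ without returning to the waist. Thus $\cG_\eps(1)$ involves all angles of impact. The \textbf{proportion} of a subset of $\cG_\eps(\delta)$ is measured by the Liouville measure $dy\,d\eta$ of the initial data, normalised to have total mass one. We write $\gamma^{z_1}\in T^*Y$ for the value of $(y,\eta)$ when $\gamma$ reaches $z_1$, and $\dist$ for a fixed Riemannian distance on $T^*Y$.

\subsubsection{Focussing}
Put
\begin{equation}\label{eq:exponents}
m=k+\frac\kappa2,\qquad \nu=k-1-\frac\kappa2\ge0,\qquad \ell=(\eps^k\delta)^{1/m}\in[\eps,\eps^{k/m}].
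\end{equation}
For a non-degenerate local minimum $y_j$ of $S^+$, let $a_j$ be the smallest eigenvalue of its Hessian with respect to $h^+$. Define
\begin{equation}\label{eq:width}
\rho_j=\begin{cases}\frac12\bigl(m-\operatorname{Re}\sqrt{m^2-2a_j}\bigr)&\text{if }\kappa=2k-2,\\[1mm] \frac m2&\text{if }\kappa<2k-2,\end{cases}
\qquad r_j=\ell^{\rho_j}|\log\ell|^{\iota_j},
\end{equation}
where $\iota_j=1$ if $\kappa=2k-2$ and $2a_j=m^2$, and $\iota_j=0$ otherwise.

\begin{FT}[Rough version of Theorem \ref{thm:main}]
Let $k\le\kappa\le2k-2$ and let $S^+$ be a Morse function. From each local minimum $y_j$ there issues exactly one upward geodesic $\gamma_j$ of $g_0$. As $\eps\to0$, all but a vanishing proportion of the geodesics in $\cG_\eps(\delta)$ arrive at height $z_1$ in beams which converge to the $\gamma_j$, uniformly in $\delta$. The beam around $\gamma_j$ has width $O(r_j)$, and this order is exact once $\delta$ exceeds a fixed multiple of $\eps^{\kappa/2}$.
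\end{FT}

In particular, for $\kappa<2k-2$ the geodesics of all angles are collected in beams of width $\eps^{k/2}$, whatever the value of $\kappa$ and of the Hessians.

The Focussing Theorem of \cite{GL25} treats $\kappa=2k-2$ and $\cos\varphi=O(\eps^{k-1})$, and gives a rate $\eps^\varrho$ with an unspecified $\varrho>0$. It also assumes that $\partial_zh$ is bounded and that $\partial_ES=0$ at $z=E=0$; we need neither. The range $k\le\kappa<2k-2$ is posed as an open problem in \cite[Section 1.4]{GL25}. Corollary \ref{cor:narrow} and Remark \ref{rem:GL} give the form that our results take in the almost vertical regime.

\subsubsection{Degenerate potentials}
With no assumption on $S^+$, \emph{every} geodesic in $\cG_\eps(\delta)$ stays near the critical set of $S^+$ for most logarithmic heights (Theorem \ref{thm:every}). Focussing at the minima, however, can fail even if the critical points are isolated: for every $\kappa$, an inflection point can attract a positive proportion of the geodesics (Proposition \ref{prop:inflection}). For $\kappa=2k-2$ the remedy is to replace the minima by the set $\cC$ of critical points with positive semi-definite Hessian.

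\begin{DT}[Rough version of Theorem \ref{thm:degenerate}]
Let $\kappa=2k-2$. Assume that $\dim Y=1$, or that $S^+$ has isolated critical points, is Morse--Bott, or is real analytic. Each $y\in\cC$ carries a distinguished geodesic $\gamma_y$ of $g_0$, and all but a vanishing proportion of the geodesics leaving the neck approach the family $(\gamma_y)_{y\in\cC}$. If $S^+$ is constant, there is no focussing onto individual geodesics.
\end{DT}

This addresses the questions on $S^+$ in \cite[Section 1.4]{GL25}. We also answer \cite[Question 1]{GL25}, which concerns the vertical geodesics of \eqref{eq:example}; see Proposition \ref{prop:question}.

\subsection{Main ideas}
Use $\tau=\log z$ as time and $p=\eta/z^m$ as momentum. To leading order, a geodesic is then a particle in the potential $S^+/2$ with friction $m$, whose Hamiltonian motion is sped up by the factor $z^{-\nu}$.
\begin{enumerate}
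\item (Capture height) The angular momentum $|\eta|$ stays of order at most $\ell^m$ up to height $\ell$. Above that height $p$ is bounded, however often the geodesic has wound before. For a fixed angle $\varphi<\frac\pi2$, focussing thus begins at height $\eps^{k/m}$, far above the neck.
\item (Volume) If $\nu>0$, the rescaled flow has no limit as $\eps\to0$, so there are no limiting stable manifolds to work with. We use Liouville's theorem instead: at height $\ell$, the geodesics have bounded density in the $(y,p)$-space.
\item (Passing the saddles) Few geodesics stay near a saddle for long, and every departure from it costs energy. This forces most geodesics into a well. No ergodicity is needed.
\item (Width) In a well, two geodesics approach each other at the rate $\rho_j$. For $\nu>0$ this follows from a virial identity, and the rate is the best one that Liouville's theorem allows.
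\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec:momentum} follows the geodesics up to height $\ell$, and Section \ref{sec:rescaled} introduces the rescaled flow. Sections \ref{sec:local} and \ref{sec:global} treat its local and global dynamics. The two main theorems are proved in Sections \ref{sec:focussing} and \ref{sec:degenerate}. The appendix contains the examples.

\subsection{Further remarks, open problems}
\begin{itemize}
\item (Degenerate potentials) For $\kappa<2k-2$ and non-Morse $S^+$, our only positive result is Theorem \ref{thm:every}. Here $S^+$ does not determine the outcome. Both $S=0$ and $S=wS_1(y)$ have $S^+=0$. The first has no focussing, while for Morse $S_1$ the second is covered by the Focussing Theorem with $\kappa+1$ in place of $\kappa$. For $\kappa=2k-2$ and $\dim Y\ge2$ we do not treat arbitrary smooth $S^+$.
\item (The share of each beam) For $\delta\ge C\eps^{\kappa/2}$ each minimum receives a proportion bounded away from zero. We do not determine the limits of these proportions.
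\end{itemize}

\subsection{Related works}
Grandjean and Grieser \cite{GG18} analysed the geodesics issuing from a cusp when $\kappa=2k-2$. The rescaling $\eta/z^{2k-1}$, the damped Hamiltonian system, and the geodesics $\gamma_j$ for that value of $\kappa$ are due to them. For $\nu>0$ our problem is one of separatrix crossing under weak friction. With one degree of freedom this is well understood by averaging; see Neishtadt \cite{Nei17}. Discarding, by a volume estimate, the trajectories that linger near a saddle is a device from that theory; compare \cite[Section 15]{NO21}. We combine it with a Lyapunov function in place of averaging, which works in any dimension. This Lyapunov function, and its use with the \L ojasiewicz inequality, follow Haraux and Jendoubi \cite{HJ98}; see also \cite{BBJ15}. Proposition \ref{prop:question} uses Sonin's classical monotonicity argument \cite[Section 7.31]{Sze75}.

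\subsection{Notation}
Positive constants $c,C$ and implied constants never depend on $\eps$, $\delta$ or the geodesic. We write $f\approx g$ for $cg\le f\le Cg$. Norms on $Y$ without a subscript refer to $h^+$.

\section{Dynamics and angular momentum}\label{sec:momentum}

Fix a small $\sigma_*>0$. We call $0\le z\le\eps/\sigma_*$ the \textbf{neck region} and $\eps/\sigma_*\le z\le\sigma_*$ the \textbf{corner region}. For $\eps=0$ the latter is $0<z\le\sigma_*$. In the corner region put
\[
\tau=\log z,\qquad {}'=\frac d{d\tau},\qquad \sigma=z+E,\qquad p=\frac\eta{z^m},\qquad x=(y,p).
\]
Then $E'=-E$ and $\int\sigma\,d\tau\le2\sigma_*$. Estimates that concern only the corner region have constants independent of $\sigma_*$, so we may decrease $\sigma_*$ finitely many times. Afterwards we fix $z_1=e^{\tau_1}\le\sigma_*$ and take $\eps$ small. Constants in statements involving the neck region or $z_1$ may depend on $\sigma_*$ and $z_1$.

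\subsection{The height as time}
Let $D=1-w^\kappa S-w^{2k}|b|_h^2$. Then $g_\eps=D\,dz^2+w^{2k}|dy+b^\sharp dz|_h^2$. If $\xi$ is the momentum dual to $z$, the geodesic Hamiltonian is one half of
\[
D^{-1}(\xi-\ip b\eta_h)^2+w^{-2k}|\eta|_h^2 .
\]
Along a unit speed geodesic we therefore have
\[
D\dot z=\xi-\ip b\eta_h,\qquad (D\dot z)^2=1-Q,\qquad Q:=1-D+Dw^{-2k}|\eta|_h^2 .
\]
An \textbf{ascending} segment ($\dot z>0$), parametrised by $z$, solves Hamilton's equations on $T^*Y$ for the $z$-dependent Hamiltonian
\begin{equation}\label{eq:reduced}
-\xi=-\ip b\eta_h-\sqrt{1-Q}.
\end{equation}
Let $\hat b$ be the Hamilton vector field of $\ip b\eta_h$ on $T^*Y$. It maps functions on $Y$ to functions on $Y$, and quadratic forms in $\eta$ to quadratic forms. As $Q$ Poisson commutes with $\sqrt{1-Q}$, we get
\begin{equation}\label{eq:dQ}
\frac{dQ}{dz}=(\partial_z-\hat b)Q,\qquad \frac d{dt}(D\dot z)=-\frac1{2D}(\partial_z-\hat b)Q .
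\end{equation}
The second identity follows from the first, which also holds on descending segments. It extends to $\dot z=0$ by continuity.

\subsection{Angular momentum}

\begin{Lem}\label{lem:corner}
In the corner region the following hold.
\begin{enumerate}
\item[(a)] A geodesic that reaches some height from below has $\dot z>0$ there, and ascends up to $z=\sigma_*$.
\item[(b)] There is $C_0\ge1$ such that, along an ascending segment and for $z_a\le z_b$,
\[
|\eta(z_b)|\le C_0(|\eta(z_a)|+z_b^m),\qquad |\eta(z_a)|\le C_0(|\eta(z_b)|+z_b^m).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Write $w=zF(E)$, where $F$ is smooth and $F(0)=1$. Since $2m=2k+\kappa$,
\begin{equation}\label{eq:G}
G:=z^{-\kappa}Q=F^\kappa\bigl(S+w^{2k-\kappa}|b|_h^2\bigr)+DF^{-2k}|p|_h^2 .
\end{equation}
The coefficients are smooth in $(z,E,y)$, and $G=S^++|p|^2$ at $z=E=0$. Let $\cL=z(\partial_z-\hat b)$. At fixed $\eps$ and $\eta$ we have $z\partial_zE=-E$ and $z\partial_zp=-mp$. Hence, for all $p$,
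\[
\cL G=-2m|p|^2+O(\sigma)(1+|p|^2),\qquad \cL Q=z^\kappa\bigl((-2k+O(\sigma))|p|^2+O(1)\bigr).
\]

(a) Where $Q\ge\frac12$ we have $z^\kappa|p|^2\ge\frac14$, so $\cL Q<0$. By \eqref{eq:dQ}, every critical point of $z(t)$ is a strict local minimum. Also, $Q$ decreases along an ascending segment whenever $Q\ge\frac12$, so $\dot z$ stays bounded below.

(b) Choose a constant $C_1$ with $S^++C_1\ge1$. Then $\tilde G=G+C_1\approx1+|p|^2$, and $\tilde G'=(-2m+O(\sigma))\tilde G+2m(S^++C_1)$. Thus
\[
O(\sigma)z^{2m}\tilde G\le(z^{2m}\tilde G)'\le O(\sigma)z^{2m}\tilde G+Cz^{2m}.
\]
Now integrate, using $z^{2m}\tilde G\approx z^{2m}+|\eta|^2$ and $\int\sigma\,d\tau\le1$.
\end{proof}

\begin{Lem}\label{lem:neck}
There is $\delta_0>0$ with the following property. A geodesic which is ascending at one of the two ends of the neck region, with $|\eta|_h\le\delta_0\eps^k$ there, ascends through the whole region. Along this segment $|\eta|+\eps^m$ changes by at most a constant factor.
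\end{Lem}

\begin{proof}
In the neck region $w\approx\eps$, and each $z$-derivative of a coefficient costs at most a factor $C/\eps$. For a suitable $C_1$, the function $\tilde Q=Q+C_1\eps^\kappa$ satisfies $\tilde Q\approx\eps^{-2k}(|\eta|+\eps^m)^2$. By \eqref{eq:dQ}, $|d\tilde Q/dz|\le C\tilde Q/\eps$. So $\tilde Q$ changes by at most a constant factor while $\dot z>0$. For small $\delta_0$ and $\eps$ this keeps $Q\le\frac12$, so $\dot z$ cannot vanish.
\end{proof}

Let $R=2C_0$ and $\cK=\{|p|\le R\}\subset T^*Y$. We write $\vol$ for the measure $dy\,dp$.

\begin{Prop}\label{prop:population}
There are constants $A_\pm>0$ such that the following hold.
\begin{enumerate}
\item[(a)] The height $A_+\ell$ lies in the corner region, and every $\gamma\in\cG_\eps(\delta)$ has $x\in\cK$ there.
\item[(b)] If $A_-\ell\ge\eps/\sigma_*$, every geodesic which is ascending with $|p|\le1$ at height $A_-\ell$ belongs to $\cG_\eps(\delta)$.
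\item[(c)] At either of these heights, the proportion of a subset of $\cG_\eps(\delta)$ is comparable to the volume of the set of its values $x$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) When $\gamma$ first reaches $\eps/\sigma_*$, we have $|\eta|\le C\eps^k\delta=C\ell^m$. For $\delta\le\delta_0$ this follows from Lemma \ref{lem:neck} and $\eps\le\ell$. For $\delta>\delta_0$ it follows from $|\eta|_h\le w^k$. By Lemma \ref{lem:corner}, $|p|\le C_0(CA_+^{-m}+1)\le R$ at height $A_+\ell$ if $A_+\ge1/\sigma_*$ is large.

(b) Follow the geodesic backwards. By Lemma \ref{lem:corner}(b), $|\eta|\le2C_0A_-^m\delta\eps^k$ as long as it is ascending in the corner region. For small $A_-$ this keeps $Q\le\frac12$, so we reach the neck region, and Lemma \ref{lem:neck} applies. At the waist, $|\eta|_h\le C(A_-^m\delta\eps^k+\eps^m)\le2CA_-^m\delta\eps^k$, which is less than $\delta\eps^k$ for small $A_-$. Forwards, the geodesic reaches $z_1$ by Lemma \ref{lem:corner}(a).

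(c) The geodesics cross both the waist and the given height transversally. The first-hit map between the two is injective and preserves $dy\,d\eta=z^{md}\,dy\,dp$. By the two lemmas, $\cG_\eps(\delta)$ contains all upward geodesics with $\cos\varphi\le\min(\delta,\delta_0)$. Its Liouville measure is therefore $\approx(\eps^k\delta)^d=\ell^{md}$.
\end{proof}

\section{Rescaling the Hamiltonian vector field}\label{sec:rescaled}

By Lemma \ref{lem:corner}(b), an ascending geodesic that meets $\cK$ stays in the compact set $|p|\le C_0(1+R)$ from then on. All further estimates are made on this set. Write \eqref{eq:reduced} as $-1+z^\kappa H$, that is,
\[
H=\frac{G}{1+\sqrt{1-z^\kappa G}}-z^{\nu+1}\ip bp_h .
\]
With $\mu=z^\nu$, Hamilton's equations become
\begin{equation}\label{eq:flow}
y'=\mu^{-1}H_p,\qquad p'=-\mu^{-1}H_y-mp .
\end{equation}
We regard $H$ as a function of $(\tau,x)$ with parameter $\eps$. Let $H_0=\frac12(|p|^2+S^+)$. By \eqref{eq:G},
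\begin{equation}\label{eq:H}
\partial_\tau^i(H-H_0)=O(\sigma)\quad(i\ge0),\qquad H-H|_{\eps=0}=O(E),
\end{equation}
and the same bounds hold for all $x$-derivatives. We call $s=\int\mu^{-1}d\tau$ the \textbf{fast time}. In fast time the vector field \eqref{eq:flow} is bounded. Since $dy\,d\eta$ is preserved,
\begin{equation}\label{eq:volume}
\text{the flow from $\tau$ to $\tau+t$ multiplies volumes by $e^{-mdt}$.}
\end{equation}

\begin{Lem}\label{lem:lyapunov}
Let $\cD=|p|^2+|dS^+|^2$ and $V=H+\alpha\mu\ip p{dS^+}$. For a small fixed $\alpha>0$, every solution of \eqref{eq:flow} satisfies
\[
-C(\cD+\sigma)\le V'\le-c\cD+C\sigma .
\]
In particular $\int\cD\,d\tau\le C$.
\end{Lem}

\begin{proof}
By \eqref{eq:flow} and \eqref{eq:H},
\begin{align*}
H'&=\partial_\tau H-m\,p\cdot H_p=-m|p|^2+O(\sigma),\\
(\mu\ip p{dS^+})'&=\Hess S^+(p^\sharp,p^\sharp)-\tfrac12|dS^+|^2+(\nu-m)\mu\ip p{dS^+}+O(\sigma).
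\end{align*}
The second line is at most $-\frac14|dS^+|^2+C|p|^2+C\sigma$. This gives the inequalities for small $\alpha$. The last claim follows because $V$ is bounded.
\end{proof}

Together with Proposition \ref{prop:population}(a) this proves the following.

\begin{Thm}\label{thm:every}
For any potential $S^+$ and any $k\le\kappa\le2k-2$, every $\gamma\in\cG_\eps(\delta)$ satisfies
\[
\int_{A_+\ell}^{z_1}\bigl(|dS^+(y(z))|^2+|p(z)|^2\bigr)\frac{dz}z\le C .
\]
\end{Thm}

So $y(z)$ lies outside a given neighbourhood of the critical set only for a set of $\log z$ of bounded measure, whereas the whole range has length $\approx|\log\eps|$.

\section{Dynamics near the critical points}\label{sec:local}

Near a critical point of $S^+$, take coordinates centred there in which $h^+(0)$ is the identity, and put $\mathsf a=\frac12\Hess S^+(0)$. Let
\[
\sA=\begin{pmatrix}0&1\\-\mathsf a&-m\end{pmatrix}\ \text{ if }\nu=0,\qquad
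\sA=\begin{pmatrix}0&1\\-\mathsf a&0\end{pmatrix}\ \text{ if }\nu>0 .
\]
In fast time, the Jacobian of \eqref{eq:flow} is as close to $\sA$ as we wish when $|x|$ and $\sigma$ are small. By a ball we mean an open ball around $x=0$ for some Euclidean norm.

\subsection{Saddles and maxima}

\begin{Lem}\label{lem:escape}
Assume that $\mathsf a$ has a negative eigenvalue. For each sufficiently small ball $\cN$ the following holds as long as $\sigma$ is sufficiently small. The set of $x$ whose solution, started at a given time, stays in $\cN$ for fast time $L$ has volume at most $Ce^{-cL}$.
\end{Lem}

\begin{proof}
The matrix $\sA$ has a positive eigenvalue. Split $\R^{2d}=\Sigma_+\oplus\Sigma_-$, where $\Sigma_+$ is the generalised eigenspace of the eigenvalues with largest real part and $\Sigma_-$ is that of the others. There are scalar products on $\Sigma_\pm$ and numbers $0<\lambda_-<\lambda_+$ with
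\[
\ip{\sA u_+}{u_+}\ge\lambda_+|u_+|^2,\qquad \ip{\sA u_-}{u_-}\le\lambda_-|u_-|^2 .
\]
Let $u$ be the difference of two solutions in $\cN$, and let $q=|u_+|^2-|u_-|^2$. If the Jacobian is within $\theta$ of $\sA$, then
\[
\frac{dq}{ds}\ge(\lambda_++\lambda_-)q+(\lambda_+-\lambda_--C\theta)|u|^2\ge(\lambda_++\lambda_-)q
\]
for small $\theta$. If initially $u\in\Sigma_+$ and both solutions stay in $\cN$ for fast time $L$, it follows that initially $|u|\le Ce^{-cL}$. Now apply Fubini's theorem along the translates of $\Sigma_+$.
\end{proof}

\subsection{Minima}
Let $y_j$ be a non-degenerate local minimum, and put $\omega_j(t)=(1+t)^{\iota_j}e^{-\rho_jt}$.

\begin{Prop}\label{prop:well}
There are a ball $\cW_j\subset\{|p|\le1\}$ and, for each small $\eps\ge0$, a solution $x_{j,\eps}$ of \eqref{eq:flow} on the corner region, with the following properties.
\begin{enumerate}
\item[(a)] If $x(\tau_a)\in\cW_j$, then $|x(\tau)-x_{j,\eps}(\tau)|\le C\omega_j(\tau-\tau_a)$ for $\tau\ge\tau_a$.
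\item[(b)] We have $x_{j,0}=O(z)$ and $|x_{j,\eps}(\tau_1)-x_{j,0}(\tau_1)|\le C\eps^{\min(1,\rho_j)}$, with an additional factor $|\log\eps|$ if $\rho_j=1$.
\item[(c)] The set of initial values $x(\tau_a)\in\cW_j$ for which $x(\tau_1)$ is within $\lambda\omega_j(\tau_1-\tau_a)$ of a given point has volume at most $C\lambda$, for every $\lambda>0$.
\end{enumerate}
\end{Prop}

We drop the index $j$ from $\rho,\iota,\omega$ in the proof.

\begin{proof}[Proof for $\nu=0$]
The eigenvalues of $\sA$ are $\frac12(-m\pm\sqrt{m^2-2a})$, where $a$ runs through the eigenvalues of $\Hess S^+(0)$. A Jordan block occurs exactly when $2a=m^2$. Hence $\|e^{t\sA}\|\approx\omega(t)$ for $t\ge0$.

Fix $0<\zeta<\min(1,\rho)$. In a suitable Euclidean norm, $|x|'\le-\zeta|x|+C\sigma$ on a small ball $\cW_j$ of radius $r$. For small $\sigma_*$ this ball is forward invariant. With $t=\tau-\tau_a$, solutions in it satisfy
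\[
|x|\le C(r+\sigma_*)e^{-\zeta t}+Cz .
\]
The difference of two such solutions solves $u'=(\sA+\sR)u$. On any interval $0\le t\le T$ in the corner region,
\[
|\sR(t)|\le C(r+\sigma_*)\bigl(e^{-\zeta t}+e^{-(T-t)}\bigr).
\]
Since $\omega(t)\omega(T-t)\le\min(1+t,1+T-t)\,\omega(T)$, this gives
\[
\int_0^T\omega(T-t)|\sR(t)|\omega(t)\,dt\le C(r+\sigma_*)\omega(T).
\]
Take $r$ and $\sigma_*$ small. Duhamel's formula first shows that the propagator $\Phi(T)$ of $\sA+\sR$ is $O(\omega(T))$, and then that
\begin{equation}\label{eq:propagator}
\|\Phi(T)-e^{T\sA}\|\le C(r+\sigma_*)\,\omega(T).
\end{equation}

For $\eps>0$ let $x_{j,\eps}$ be the solution that vanishes at $z=\eps/\sigma_*$. For $\eps=0$, the solutions with $x(\tau_a)=0$ satisfy $|x|\le Cz$, and we let $x_{j,0}$ be a subsequential limit as $\tau_a\to-\infty$. Then (a) follows from \eqref{eq:propagator}.

For (b), the difference $u=x_{j,\eps}-x_{j,0}$ solves $u'=(\sA+\sR)u+O(E)$, with the same bound on $\sR$. It is $O(\eps)$ at $z=\eps/\sigma_*$. Thus
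\[
|u(\tau_1)|\le C\eps+C\eps\int_0^{\log(1/\eps)}\omega(t)e^t\,dt .
\]
This is the claim, since $\iota=1$ implies $\rho=m/2>1$.

For (c), let $T=\tau_1-\tau_a$ and choose a unit vector $v$ with $|e^{T\sA}v|=\|e^{T\sA}\|$. By \eqref{eq:propagator}, the flow multiplies distances along each line parallel to $v$ by at least $c\,\omega(T)$. Fubini's theorem gives (c).
\end{proof}

\begin{proof}[Proof for $\nu>0$]
Here $\nu\ge\frac12$ and $\omega(t)=e^{-mt/2}$. Part (c) follows from \eqref{eq:volume}: the volume is at most $C\lambda^{2d}$, and it is also bounded. For the other parts write \eqref{eq:flow} as $x'=\mu^{-1}J\nabla H-m\Pi x$, where $J\nabla H=(H_p,-H_y)$ and $\Pi x=(0,p)$.

\smallskip\noindent\textbf{A comparison inequality.}
Let $\hat x$ be a curve with $|\hat x|+|\hat x'|=O(\sigma)$, and let
\[
\mathsf r=\hat x'-\mu^{-1}J\nabla H(\tau,\hat x)+m\Pi\hat x
\]
be its residual. For a solution $x$ near $0$ put $u=(u_1,u_2)=x-\hat x$ and
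\[
\tilde H(\tau,u)=H(\tau,\hat x+u)-H(\tau,\hat x)-\nabla H(\tau,\hat x)\cdot u .
\]
Then $u'=\mu^{-1}J\nabla\tilde H-m\Pi u-\mathsf r$. By Taylor's formula and \eqref{eq:H},
\[
\nabla\tilde H=(\mathsf au_1,u_2)+O\bigl((\sigma+|u|)|u|\bigr),\qquad \partial_\tau\tilde H=O(\sigma|u|^2).
\]
Up to errors $O\bigl((\sigma+\mu+|u|)|u|^2+|u||\mathsf r|\bigr)$, we obtain
\[
\tilde H'=-m|u_2|^2,\qquad (\mu\,u_1\cdot u_2)'=|u_2|^2-u_1\cdot\mathsf au_1 .
\]
So $\cE=\tilde H+\frac m2\mu\,u_1\cdot u_2$ satisfies $\cE'=-m\cE$ up to the same errors. For small $|u|$ and $\sigma_*$ we have $N:=\sqrt\cE\approx|u|$, and where $N>0$,
\begin{equation}\label{eq:comparison}
N'\le\Bigl(-\frac m2+C(\sigma+\mu+N)\Bigr)N+C|\mathsf r| .
\end{equation}
Note that $\int(\sigma+\mu)\,d\tau\le C$ and $m\ge3$.

\smallskip\noindent\textbf{The central solution.}
By the implicit function theorem, $H(\tau,\cdot)$ has a critical point $\bar x(\tau)$ near $0$, and $\bar x,\bar x',\bar x''$ are $O(\sigma)$. The matrix $\mathsf B=J\nabla^2H(\tau,\bar x)$ is close to $\sA$, hence invertible. Put
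\[
\hat x=\bar x+\mu\,\mathsf B^{-1}(\bar x'+m\Pi\bar x).
\]
Then $\mu^{-1}J\nabla H(\tau,\hat x)=\bar x'+m\Pi\bar x+O(\mu\sigma^2)$, so $\mathsf r=O(\mu\sigma)$.

Consider the solution with $x(\tau_a)=\hat x(\tau_a)$. While $N$ is small, \eqref{eq:comparison} gives $N'\le-N+C\mu\sigma$. Since $(\mu\sigma)'\ge(\nu-1)\mu\sigma$ and $\nu>0$, it follows that $N\le C\mu\sigma$. In particular $N$ stays small. Thus $|x-\bar x|\le C\mu\sigma$, and the differential equation gives
\begin{equation}\label{eq:slow}
|x|+|x'|\le C\sigma .
\end{equation}
For $\eps>0$ let $x_{j,\eps}$ be this solution with $e^{\tau_a}=\eps/\sigma_*$. For $\eps=0$ let it be a subsequential limit as $\tau_a\to-\infty$.

\smallskip\noindent\textbf{Proof of (a) and (b).}
By \eqref{eq:slow} we may use \eqref{eq:comparison} with $\hat x=x_{j,\eps}$ and $\mathsf r=0$. If $\cW_j$ and $\sigma_*$ are small, we first get $N'\le-N$, so $\int N\,d\tau\le C$. Using \eqref{eq:comparison} again gives (a).

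For (b), apply \eqref{eq:comparison} for $\eps>0$ with $\hat x=x_{j,0}$ and $x=x_{j,\eps}$. Then $\mathsf r=O(E/\mu)$ by \eqref{eq:H}, and $N\le C\sigma$ by \eqref{eq:slow}. Hence
\[
N(\tau_1)\le C\eps^{m/2}+C\int_0^{z_1}z^{m/2}\,\eps z^{-1-\nu}\,\frac{dz}z\le C\eps ,
\]
because $\frac m2-1-\nu=\frac{3\kappa}4-\frac k2>0$.
\end{proof}

\section{Global dynamics}\label{sec:global}

In this section $S^+$ is Morse. Let $\cW$ be the union of the balls $\cW_j$. Let $\cN$ be a union of balls as in Lemma \ref{lem:escape}, with disjoint closures, one around each of the other critical points. Outside $\cW\cup\cN$ the function $\cD$ has a positive minimum, and the flow has bounded speed in fast time. So there is $c_0\in(0,1)$ such that
\begin{equation}\label{eq:cost}
x(\tau)\notin\cW\cup\cN\quad\Longrightarrow\quad\cD\ge c_0\ \text{ during the following fast time }c_0 .
\end{equation}
Put $\tau_0=\log(A_+\ell)$. Let $\cB_T$ be the set of initial values $x(\tau_0)\in\cK$ whose solution avoids $\cW$ throughout $[\tau_0,\tau_0+T]$.

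\begin{Prop}\label{prop:capture}
For $0\le T\le\frac14\log(1/\ell)$,
\[
\vol\cB_T\le Ce^{-cT}\quad\text{if }\nu=0,\qquad\vol\cB_T\le C\exp(-e^{cT})\quad\text{if }\nu>0 .
\]
\end{Prop}

In the proof we measure $\tau$ from $\tau_0$. We may assume that $T$ is large, by adjusting $C$.

\begin{proof}[Proof for $\nu=0$]
By \eqref{eq:cost} and Lemma \ref{lem:lyapunov} there is an integer $n_0$ with the following property. Among any $n_0$ intervals at mutual distance at least one, a solution that avoids $\cW$ stays in $\cN$ throughout at least one.

Let $B\ge1$ be a constant, and put $t_i=(B+2)^{i-n_0}T$ for $0\le i<n_0$. For large $T$ we have $t_0\geq1$, so the intervals $[t_i,(B+1)t_i]\subset[0,T]$ have mutual distance at least one. By Lemma \ref{lem:escape} and \eqref{eq:volume}, the initial values whose solution stays in $\cN$ during the $i$-th interval have volume at most $Ce^{mdt_i-cBt_i}$. For large $B$ this is at most $Ce^{-t_0}$. Now sum over $i$.
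\end{proof}

\begin{proof}[Proof for $\nu>0$]
Let $L=e^{T/B}$, where the constant $B\ge4$ is chosen at the end. All constants before that choice are independent of $B$. On $[0,T+1]$ we have $z\le\ell^{1/2}$ and $\mu\le\ell^{1/4}$, while $L\le\ell^{-1/16}$. On $[T/2,T]$ we have $EL\le e^{-T/4}$. Therefore, for large $T$ and small $\eps$,
\begin{equation}\label{eq:small}
\mu L\text{ is small on }[0,T+1],\qquad \sigma L\text{ is small on }[T/2,T].
\end{equation}

\smallskip\noindent\textbf{Long stays are rare.}
For $x\in\cK$ let $\cT(x)$ be the set of $\tau\in[0,T]$ from which the solution stays in $\cN$ for fast time $L$. By Lemma \ref{lem:escape}, \eqref{eq:volume} and Fubini's theorem,
\[
\int_\cK|\cT(x)|\,dx\le CTe^{mdT-cL}.
\]
Hence $|\cT(x)|\le1$ outside a set of volume $CTe^{mdT-cL}$. For fixed $B$ this is the required bound. It remains to show that no $x\in\cB_T$ has $|\cT(x)|\le1$. Suppose that one does.

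\smallskip\noindent\textbf{The loss of energy.}
Let $[t,t+3]\subset[T/2,T]$ and $\Delta=\int_t^{t+3}\cD\,d\tau$. On this interval $\mu\approx\mu_t:=\mu(t)$. If $\tau\in[t,t+2]\setminus\cT(x)$, the solution lies outside $\cW\cup\cN$ at some moment within fast time $L$ after $\tau$. By \eqref{eq:cost},
\[
\int_\tau^{\tau+CL\mu_t}\cD\ge c\mu_t ,
\]
and $CL\mu_t\le1$ by \eqref{eq:small}. The set of such $\tau$ has measure at least one. Integrating over it gives $CL\mu_t\Delta\ge c\mu_t$, that is, $\Delta\ge c/L$. By \eqref{eq:small}, $\sigma$ is therefore a small multiple of $\Delta$ on $[t,t+3]$, and Lemma \ref{lem:lyapunov} yields
\begin{equation}\label{eq:drop}
V(t)-V(t+3)\ge c\Delta .
\end{equation}

Let $\mathcal V$ be the finite set of critical values of $H_0$. Since $S^+$ is Morse, $\dist(H_0,\mathcal V)\le C\cD$, and so $\dist(V,\mathcal V)\le C(\cD+\sigma)$. At some time in $[t,t+3]$ we have $\cD\le\Delta$. By Lemma \ref{lem:lyapunov}, $V$ varies by at most $C\Delta$ on the interval. Hence the function
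\[
\phi(v)=L^{-1}+\dist(v,\mathcal V)
\]
satisfies $\phi(V(t))\le C\Delta$. Since $\phi$ is $1$-Lipschitz, \eqref{eq:drop} now gives
\[
\int_{V(t+3)}^{V(t)}\frac{dv}{\phi(v)}\ge c .
\]

\smallskip\noindent\textbf{Conclusion.}
There are at least $T/6-1$ consecutive intervals of length $3$ in $[T/2,T]$. The integral of $1/\phi$ over the bounded range of $V$ is at most $C\log L=CT/B$, once $L\ge2$. Thus $c(T/6-1)\le CT/B$. This is false if $B$ is a large constant and $T$ is large.
\end{proof}

\section{Focussing}\label{sec:focussing}

Let $\gamma_{j,\eps}$ be the geodesic of $g_\eps$ given by $x_{j,\eps}$, and let $\gamma_j=\gamma_{j,0}$. Recall the definitions \eqref{eq:exponents} and \eqref{eq:width}.

\begin{Thm}\label{thm:main}
Let $k\le\kappa\le2k-2$, and let $S^+$ be a Morse function with local minima $y_j$. For each sufficiently small $z_1>0$ there are $c,C>0$ such that the following hold for all small $\eps$ and all $\delta\in[\eps^{\kappa/2},1]$.
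\begin{enumerate}
\item[(a)] (Beams) For $1\le\Lambda\le\ell^{-c}$, the proportion of $\gamma\in\cG_\eps(\delta)$ with
\[
\dist(\gamma^{z_1},\gamma_{j,\eps}^{z_1})>\Lambda r_j\quad\text{for all }j
\]
is at most $C\Lambda^{-c}$ if $\kappa=2k-2$, and at most $C\exp(-\Lambda^c)$ if $\kappa<2k-2$.
\item[(b)] (Centres) The geodesic $\gamma_j$ is the only geodesic of $g_0$ in $z>0$ that issues from $(0,y_j)$. Moreover,
\[
\dist(\gamma_{j,\eps}^{z_1},\gamma_j^{z_1})\le C\eps^{\min(1,\rho_j)},
\]
with an additional factor $|\log\eps|$ if $\rho_j=1$.
\item[(c)] (Sharpness) Let $\delta\ge C\eps^{\kappa/2}$. For each $j$ there is a set $\cG_j\subset\cG_\eps(\delta)$ of proportion at least $c$ whose members arrive within $Cr_j$ of $\gamma_{j,\eps}^{z_1}$. For every $\lambda>0$, the members of $\cG_j$ that arrive within $\lambda r_j$ of any given point have proportion at most $C\lambda$.
\end{enumerate}
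\end{Thm}

\begin{proof}
At the fixed height $z_1$, distances in $(y,\eta)$ and in $(y,p)$ are comparable.

(a) Suppose that $x(\tau_a)\in\cW_j$ for some $\tau_a\in[\tau_0,\tau_0+T]$. By Proposition \ref{prop:well}(a) and $\rho_j\le m/2$,
\[
\dist(\gamma^{z_1},\gamma_{j,\eps}^{z_1})\le C\omega_j(\tau_1-\tau_a)\le C_1e^{mT/2}r_j .
\]
We may assume $\Lambda\ge C_1$, and define $T$ by $\Lambda=C_1e^{mT/2}$. Then the exceptional geodesics have $x(\tau_0)\in\cB_T$. Apply Propositions \ref{prop:population}(a),(c) and \ref{prop:capture}.

(b) The estimate is Proposition \ref{prop:well}(b). A geodesic issuing from $(0,y_j)$ is ascending by Lemma \ref{lem:corner}(a). Since $|\eta(z_a)|\le Cz_a^k$, letting $z_a\to0$ in Lemma \ref{lem:corner}(b) gives $|p|\le C_0$. By Lemma \ref{lem:lyapunov}, $\int_{-\infty}^{\tau_1}|p|^2d\tau<\infty$. As $y\to y_j$, we have $x(\tau_a)\in\cW_j$ for a sequence $\tau_a\to-\infty$. Proposition \ref{prop:well}(a) now gives $x=x_{j,0}$.

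(c) For large $C$ the hypothesis implies $A_-\ell\ge\eps/\sigma_*$. Let $\cG_j$ consist of the ascending geodesics with $x(\tau_a)\in\cW_j$, where $\tau_a=\log(A_-\ell)$. Then $\omega_j(\tau_1-\tau_a)\approx r_j$. The claims follow from Propositions \ref{prop:population}(b),(c) and \ref{prop:well}(a),(c).
\end{proof}

For $\kappa<2k-2$, the cone $\cos\varphi=O(\eps^{k-1})$ considered in \cite{GL25} is narrower than those in Theorem \ref{thm:main}. The exceptional set is so small that this makes no difference.

\begin{Cor}\label{cor:narrow}
Let $\kappa<2k-2$, let $S^+$ be Morse, and fix $n\ge\kappa/2$. Among the upward geodesics starting at the waist with $\cos\varphi\le\eps^n$, all but a proportion $O(\eps^\infty)$ arrive within $\eps^{m/2}|\log\eps|^C$ of some $\gamma_{j,\eps}^{z_1}$, and hence within $C\eps$ of some $\gamma_j^{z_1}$.
\end{Cor}

\begin{proof}
These geodesics form a subset of $\cG_\eps(\eps^{\kappa/2})$ of proportion at least $c\eps^{nd}$. Apply Theorem \ref{thm:main}(a),(b) with $\delta=\eps^{\kappa/2}$, so that $\ell=\eps$, and with $\Lambda=|\log\eps|^{2/c}$.
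\end{proof}

\begin{Rem}\label{rem:GL}
For $\kappa=2k-2$, the Focussing Theorem of \cite{GL25} concerns compact sets of initial data $(y,\eta/\eps^{2k-1})$ in the basin of a minimum $y_j$ under the limiting flow. Those geodesics enter $\cW_j$ at a height $O(\eps)$. By Proposition \ref{prop:well}, the exponent $\varrho$ in that theorem can be taken to be $\min(1,\rho_j)$, up to a factor $|\log\eps|$ when $\rho_j=1$.
\end{Rem}

\section{The case of degenerate \texorpdfstring{$S^+$}{S+}}\label{sec:degenerate}

In this section $\kappa=2k-2$. Then $\mu=1$, and \eqref{eq:flow} has the form $x'=X(z,E,x)$ with $X$ smooth. We say that $S^+$ is \textbf{tame} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\dim Y=1$;
\item[(ii)] the critical points of $S^+$ are isolated;
\item[(iii)] near each critical point $y_c$ we have $|S^+-S^+(y_c)|^{1-\vartheta}\le C|dS^+|$ for some $\vartheta\in(0,\frac12]$.
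\end{enumerate}
Condition (iii) holds for Morse--Bott functions, including constants. By \L ojasiewicz's gradient inequality it also holds for real analytic functions. Recall that $\cC$ is the set of critical points with $\Hess S^+\ge0$.

\begin{Thm}\label{thm:degenerate}
Let $\kappa=2k-2$ and let $S^+$ be tame. For each $y\in\cC$ there is a unique ascending geodesic $\gamma_y$ of $g_0$ with $x=(y,0)+O(z)$ as $z\to0$. Let $\delta=\delta_1\eps^\varsigma\in[\eps^{k-1},1]$, with fixed $\delta_1>0$ and $0\le\varsigma\le k-1$.
\begin{enumerate}
\item[(a)] For every $r>0$, the proportion of $\gamma\in\cG_\eps(\delta)$ with $\dist(\gamma^{z_1},\gamma_y^{z_1})>r$ for all $y\in\cC$ tends to $0$ as $\eps\to0$.
\item[(b)] Let $S^+$ be constant and $q\in T^*Y$. If $P_\eps(r)$ is the proportion of $\gamma\in\cG_\eps(\delta)$ with $\dist(\gamma^{z_1},q)\le r$, then $\lim_{r\to0}\limsup_{\eps\to0}P_\eps(r)=0$.
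\end{enumerate}
\end{Thm}

The choice $\varsigma=0$, $\delta_1=1$ covers all angles, and $\varsigma=k-1$ is the regime of \cite{GL25}.

Let $z_0$ be $A_+\ell$, or $A_-\ell$ if that lies in the corner region, and put $t=\log(z/z_0)$. The value of $E$ at $z_0$ is a constant $\bar E$ if $\varsigma=k-1$. Otherwise it is at most $z_0^c$ for some $c\in(0,1]$, and we put $\bar E=0$. In both cases the vector field differs by $O(z+z_0^c)$ from that of the \textbf{limit system}
\begin{equation}\label{eq:limit}
\bar x'=X(0,\bar Ee^{-t},\bar x),\qquad t\ge0 .
\end{equation}
Solutions of \eqref{eq:limit} starting in $\cK$ are bounded, being limits of solutions of \eqref{eq:flow}. Lemmas \ref{lem:lyapunov} and \ref{lem:escape} hold for \eqref{eq:limit}, with $\sigma=E=\bar Ee^{-t}$ and the same proofs.

\begin{Lem}\label{lem:converge}
If $S^+$ is tame, every solution of \eqref{eq:limit} with $\bar x(0)=x_0\in\cK$ converges to a point $(y_\infty(x_0),0)$. For almost every $x_0$ we have $y_\infty(x_0)\in\cC$.
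\end{Lem}

\begin{proof}
The function $\cD$ is Lipschitz in $t$ and integrable, so it tends to $0$. The limit set is thus a connected set of points $(y,0)$ with $dS^+(y)=0$. This proves convergence in case (ii).

In case (i), suppose that the limit set contains an arc, and let $y$ be arc length. On that arc $dS^+=0$, so $(my+p)'=O(E)$ there. Since $p\to0$ and $E$ is integrable, a solution that is near the midpoint at a late time stays near it. This is a contradiction.

In case (iii), let $V_0=H_0+\alpha\ip p{dS^+}$. Then $|dV_0|\le C\sqrt\cD$, and the computation in Lemma \ref{lem:lyapunov} gives $V_0'\le-c\cD+CE\sqrt\cD$. So for large $C_1$, the function $\tilde V=V_0+C_1E^2$ satisfies $\tilde V'\le-c(\cD+E^2)$. It decreases to a number $v$, and $H_0=v$ on the limit set. By (iii) and compactness, there is $\vartheta\in(0,\frac12]$ with $(\tilde V-v)^{1-\vartheta}\le C\sqrt{\cD+E^2}$ for large $t$. Unless the solution is eventually constant, it follows that
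\[
-\bigl((\tilde V-v)^\vartheta\bigr)'\ge c\sqrt{\cD+E^2}\ge c|\bar x'| .
\]
So the solution has finite length and converges.

Finally, cover the critical points outside $\cC$ by countably many balls from Lemma \ref{lem:escape}. If $y_\infty(x_0)\notin\cC$, the solution stays in one of them from some large integer time on. Letting $L\to\infty$ in that lemma shows that such $x_0$ form a null set.
\end{proof}

\begin{Lem}\label{lem:shadow}
For $y\in\cC$, the geodesic $\gamma_y$ exists and is unique. Suppose that the solution of \eqref{eq:limit} starting at $x_0\in\cK$ converges to $(y,0)$. Then the ascending geodesics $\gamma_\eps$ of $g_\eps$ with $x=x_0$ at height $z_0$ satisfy $\gamma_\eps^{z_1}\to\gamma_y^{z_1}$.
\end{Lem}

\begin{proof}
Centre the coordinates at $y$. All eigenvalues of $\sA$ have real part $\le0$. Let $\lambda=c/2\le\frac12$, with $c$ as in the bound $O(z+z_0^c)$ above. For a suitable scalar product we have $\ip{\partial_xX\,u}u\le\lambda|u|^2$ on a small ball, when $\sigma$ is small.

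For $\eps=0$ this gives $|x|'\le\lambda|x|+Cz$. So the solutions with $x(\tau_a)=0$ satisfy $|x|\le Cz$ for small $z$, and a subsequential limit as $\tau_a\to-\infty$ defines $\gamma_y$. It extends to $z_1$ by Lemma \ref{lem:corner}. Two solutions that are $O(z)$ differ by at most $Cz_a(z/z_a)^\lambda$ for every $z_a<z$, so they coincide.

Now choose $t_*$ such that, for $t\ge t_*$, $\bar x$ lies in the ball of half the radius and $E$ is small. Let $x_\eps$ be the solution corresponding to $\gamma_\eps$, and let $u=x_\eps-\bar x$. Then $u(t_*)=O(z_0^c)$, and $|u|'\le\lambda|u|+C(z+z_0^c)$ while $x_\eps$ is in the ball. Since $e^t\le1/z_0$,
\[
|u|\le C(z+z_0^ce^{\lambda t})\le C(z+z_0^{c/2}).
\]
So $x_\eps$ remains in the ball, and this bound persists, up to a small fixed height. At a fixed height $t\to\infty$ as $\eps\to0$, so $\bar x(t)\to0$. Hence every subsequential limit of $x_\eps$ solves \eqref{eq:flow} for $\eps=0$ and is $O(z)$. It is therefore $\gamma_y$.
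\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
Take $z_0=A_+\ell$. Part (a) follows from the two lemmas, Proposition \ref{prop:population} and dominated convergence.

In (b) we have $\cC=Y$, and in the same way
\[
\limsup_{\eps\to0}P_\eps(r)\le C\vol\{x_0\in\cK:\dist(\gamma_{y_\infty(x_0)}^{z_1},q)\le r\}.
\]
The map $y\mapsto\gamma_y^{z_1}$ is injective, so it suffices to show that each fibre of $y_\infty$ is a null set. Centre the coordinates at the limit point. Consider the solutions in the fibre with $|\bar x|+E\le\theta$ at an integer time $t_*$, where $\theta$ is small. As $S^+$ is constant, $|p|'\le-m|p|+CE$ and $|y'|\le C(|p|+E)$. Hence $|\bar x|\le C\theta e^{-(t-t_*)}$ for $t\geq t_*$.

The difference of two such solutions solves $u'=(\sA+\sR)u$ with $\int_{t_*}^\infty|\sR|\le C\theta$. Here $\mathsf a=0$, so $e^{t\sA}$ is bounded for $t\geq0$ and fixes the vectors $(u_1,0)$. If $u(t_*)=(u_1,0)$, then $u(t)=(u_1,0)+O(\theta|u_1|)$, and $u\to0$ forces $u_1=0$. So at time $t_*$ these solutions meet each plane $p=\mathrm{const}$ at most once, and they form a null set. Take the union over $t_*$.
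\end{proof}

\appendix
\section{Examples}

\subsection{Inflection points}

\begin{Prop}\label{prop:inflection}
For each $k\le\kappa\le2k-2$ there are a family \eqref{eq:metric} with $Y$ a circle and a choice of $\delta=\delta(\eps)$ with the following properties. The potential has isolated critical points and equals $\frac23y^3$ near $y=0$. A proportion of $\cG_\eps(\delta)$ bounded away from zero converges to the line $y=0$.
\end{Prop}

\begin{proof}
Take $b=0$, $h=dy^2$, and $w=|z|$ for $|z|\ge2\eps$. Start at the height $z_0=A_-\ell$. By Proposition \ref{prop:population}, it suffices to find a fixed open set of initial values in $\{|p|\le1\}$ whose geodesics converge to the line.

\smallskip\noindent\textbf{The case $\kappa=2k-2$.}
Let $S=S^+$ and $\delta=1$. The limit system is $y'=p$, $p'=-y^2-mp$. For small $y_*$, the triangle $0<y<y_*$, $-\frac m2y<p<0$ is forward invariant. Indeed, $y'<0$ in it, $p'<0$ on the side $p=0$, and $(p+\frac m2y)'=\frac{m^2}4y-y^2>0$ on the side $p=-\frac m2y$. Solutions in the triangle converge to its only equilibrium $(0,0)$, and Lemma \ref{lem:shadow} applies.

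\smallskip\noindent\textbf{The case $\kappa<2k-2$.}
Here $m\ge\frac92$ and $\kappa>\nu$. Let $S=\frac23y^3+Ey^2$ for small $y$ and $E$. Let $\delta$ be a large constant times $\eps^{\kappa/2}$, so that $E$ has a fixed value $E_0\leq\sigma_*$ at $z_0$. Then \eqref{eq:flow} reads
\[
y'=\mu^{-1}\chi_1p,\qquad p'=-\mu^{-1}\chi_2(E+y)y-mp,\qquad\chi_i=1+O(z^\kappa).
\]
Put $q=p/\sqrt E$, $\tilde\mu=\mu/\sqrt E$ and $\tilde m=m-\frac12\ge4$. Differentiating
\[
\cE=q^2+y^2+\frac{2y^3}{3E}+\tilde m\tilde\mu\,qy
\]
gives, for $|y|\le E$,
\[
\cE'=\bigl(-\tilde m+O(|y|/E+\tilde\mu+z^{\kappa-\nu})\bigr)(q^2+y^2).
\]
So $\cE\approx q^2+y^2$ and $\cE'\le-3\cE$ while $|y|/E$, $\tilde\mu$ and $z$ are small. If $|y|+|q|\le\theta E_0$ initially, with $\theta$ small, then $|y|+|q|\le C\theta E_0(E/E_0)^{3/2}$ until $\tilde\mu$ reaches a small fixed constant. At that time $\tau_2$, the value of $E$ is $E_2\approx\eps^{2\nu/(2\nu+1)}$.

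From $\tau_2$ on use $v=p/\mu$, so that
\[
y'=\chi_1v,\qquad v'=-\chi_2\mu^{-2}(E+y)y-(m+\nu)v .
\]
While $|y|\le E_2$ we have $\mu^{-2}|E+y|\le Ce^{-2\nu(\tau-\tau_2)}$. So the system is an integrable linear perturbation of $y'=v$, $v'=-(m+\nu)v$, whose solutions are bounded. By Gronwall's inequality, $|y|+|v|\le CE_2^{3/2}$ up to height $z_1$. This tends to $0$ with $\eps$.
\end{proof}

\subsection{Ellipse as cross section}
By \cite[Appendix A]{GL25}, the surfaces \eqref{eq:example} have the form \eqref{eq:metric} with $\kappa=2k-2$, after a change of the $z$-coordinate. Here $Y$ is the ellipse with semi-axes $1$ and $\beta$, parametrised by arc length, and $S^+=k(k-1)\psi$, where $\psi(y)$ is the squared distance from the centre. At the ends of the minor axis $\psi''=2(1-\beta^2)$. Hence $m^2-2a_j=1+4k(k-1)\beta^2$, which gives \eqref{eq:ellipsewidth}.

Question 1 of \cite{GL25} asks whether every vertical geodesic of \eqref{eq:example} is focussed, apart from the two that start at the maxima of $\psi$. In the variable $Z=z/\eps$, with $W=\sqrt{1+Z^{2k}}$, the limiting flow of \cite[Section 8.2 and Appendix A]{GL25} is
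\begin{equation}\label{eq:ff}
\frac{dy}{dZ}=\frac\pi{W^2},\qquad\frac{d\pi}{dZ}=-\frac12WW_{ZZ}\,\psi'(y),
\end{equation}
where $\pi$ denotes the momentum $\eta/\eps^{2k-1}$. The question is whether the solutions with $\pi(0)=0$ converge to a minimum of $\psi$.

\begin{Prop}\label{prop:question}
If $\pi(0)=0$ and $y(0)$ is not a maximum of $\psi$, the solution of \eqref{eq:ff} converges to a minimum of $\psi$ as $Z\to\infty$.
\end{Prop}

\begin{proof}
The function
\[
U=W^3W_{ZZ}=k(2k-1)Z^{2k-2}+k(k-1)Z^{4k-2}
\]
is positive and increasing for $Z>0$. By \eqref{eq:ff},
\[
\frac d{dZ}\Bigl(\frac{\pi^2}U+\psi(y)\Bigr)=-\frac{\pi^2\,U_Z}{U^2}\le0 .
\]
Near $Z=0$ we have $\pi=O(Z^{2k-1})$, so $\pi^2/U\to0$. Hence $\psi(y(Z))\le\psi(y(0))<\max\psi$ for all $Z$. For large $Z$, \eqref{eq:ff} is a system of the form \eqref{eq:limit}, so $y(Z)$ converges to a critical point of $\psi$ by Lemma \ref{lem:converge}. That point is not a maximum, so it is a minimum.
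\end{proof}

\begin{thebibliography}{BBJ15}

\bibitem[BBJ15]{BBJ15}
Pascal B\'egout, J\'er\^ome Bolte and Mohamed Ali Jendoubi, \emph{On damped second-order gradient systems}, J. Differential Equations 259, pp. 3115--3143, (2015).

\bibitem[GG18]{GG18}
Vincent Grandjean and Daniel Grieser, \emph{The exponential map at a cuspidal singularity}, J. Reine Angew. Math. 736, pp. 33--67, (2018).

\bibitem[GL25]{GL25}
Daniel Grieser and J\o rgen Olsen Lye, \emph{Winding and focussing for geodesics passing a thin cuspidal neck}, arXiv:2510.20355, (2025).

\bibitem[HJ98]{HJ98}
Alain Haraux and Mohamed Ali Jendoubi, \emph{Convergence of solutions of second-order gradient-like systems with analytic nonlinearities}, J. Differential Equations 144, pp. 313--320, (1998).

\bibitem[Nei17]{Nei17}
Anatoly Neishtadt, \emph{Averaging method for systems with separatrix crossing}, Nonlinearity 30, pp. 2871--2917, (2017).

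\bibitem[NO21]{NO21}
Anatoly Neishtadt and Alexey Okunev, \emph{Averaging and passage through resonances in two-frequency systems near separatrices}, arXiv:2108.08540, (2021).

\bibitem[Sze75]{Sze75}
G\'abor Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edition, AMS Colloquium Publications 23, (1975).

\end{thebibliography}
\end{document}
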